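\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\FX}{\F\langle X\rangle}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\VPnc}{\mathsf{VP}_{\mathrm{nc}}}

\title{Factors and Roots of Noncommutative Circuits\\ of Exponential Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the noncommutative analogue of B\"urgisser's factor conjecture for homogeneous circuits, over every field. If such a circuit has size $s$ and computes $f=agb\ne0$, then $g$ has a circuit of size $O(sd)$, where $d=\deg g\ge1$. The degrees of $a$ and $b$ may be exponential. For commutative circuits the homogeneous case is equivalent to the whole conjecture, and is open.

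For an arbitrary noncommutative circuit we obtain the bound $\poly(s,d,\kappa)$, where $\kappa$ is the largest loss of degree at an addition gate. This replaces the degree of $f$ by $\kappa$ in the factor theorem of Arvind and Joglekar. The case of superpolynomial $\kappa$ remains open.

In the free algebra, a root $P(X,g)=0$ need not give a factor of $P$. We prove that $\VPnc$ is also closed under taking roots, in every characteristic. For homogeneous circuits and roots, the bound is again independent of the degree of $P$ and of the multiplicity. In contrast, the unique solution of a small linear system can require exponential size.

As an application, every nonzero polynomial in the two-sided ideal generated by the noncommutative determinant or permanent requires homogeneous circuits of exponential size, whatever its degree.
\end{abstract}

\section{Introduction}

Let a circuit of size $s$ compute a nonzero polynomial $f\in\FX$, and let $f=agb$ with $\deg g=d$. The degree of $f$ can be exponential in $s$, even when $d$ is small. We ask whether $g$ has a circuit of size polynomial in $s$ and $d$ alone. We ask the same question for a root, that is, a polynomial $g$ with $P(X,g)=0$, where $P\ne0$ has a small circuit.

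For commuting variables in characteristic zero, the first question is B\"urgisser's factor conjecture~\cite[Conjecture~8.3]{Bur00}. Kaltofen proved a bound that also depends polynomially on the degree of $f$~\cite{Kal89}. Some dependence on $d$ is unavoidable, since $x^{2^s}-1$ has complex factors of exponential complexity~\cite{LS78}. In positive characteristic, even the analogue of Kaltofen's theorem is open. See~\cite{BDS25} for a survey.

Arvind and Joglekar recently proved the noncommutative counterpart of Kaltofen's theorem over every field~\cite{AJ26}. If $\deg f\le D$, they obtain size $O(sD^3)$ for a left or right factor and $O(sD^6)$ for a central factor. They ask for a smaller dependence on the degree. Their construction runs an automaton with one state for each letter of a longest word in a cofactor. It therefore gives no polynomial bound when $D$ is exponential.

Roots raise a separate issue. For commuting variables, $P(X,g)=0$ says that $y-g$ divides $P(X,y)$. This is the form of factor closure used to turn hardness into randomness~\cite{KI04}. In the free algebra, the equation says only that $P$ is a \emph{sum} of terms $a_i(y-g)b_i$. There may be exponentially many terms, and $P$ may be irreducible. A theorem about factors does not cover this case, even for polynomial degree.

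\subsection{Main results}

Size is the number of gates, and any field constant may label an input gate. The \emph{cancellation depth} of a circuit is the least integer $\kappa\ge0$ such that
\[
 \deg(p+q)\ge\max\{\deg p,\deg q\}-\kappa
\]
at every addition gate whose inputs $p,q$ have nonzero sum. Homogeneous circuits have $\kappa=0$. So do all circuits in which no addition cancels a leading form, such as monotone circuits over the reals. A circuit of syntactic degree $D$ has $\kappa\le D$.

\begin{theorem}[Circuits for factors]\label{thm:factor}
Over any field, let a circuit of size $s$ compute $f=agb\ne0$, and let $d=\deg g\ge1$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If the circuit is homogeneous, then $g$ has a circuit of size $O(sd)$.
\item If its cancellation depth is $\kappa$, then $g$ has a circuit of size $O\bigl(sd^5(d+s\kappa)^2\bigr)$.
\end{enumerate}
\end{theorem}

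In part (ii), none of $a,g,b$ has to be homogeneous. In both parts, $g$ may sit exponentially far from both ends of $f$, and may occur again in $a$ and $b$ exponentially often.

\begin{theorem}[Circuits for roots]\label{thm:root}
Let a circuit of size $s$ compute a nonzero $P\in\F\langle X,y\rangle$. Let $g\in\FX$ have degree $d\ge1$ and satisfy $P(X,g)=0$. Suppose that $|\F|>d$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\deg P\le D$, then $g$ has a circuit of size $O(sD^3d^5)$.
\item If $g$ is homogeneous, and the circuit is homogeneous when $y$ has weight $d$, then $g$ has a circuit of size $O(sd^2)$.
\end{enumerate}
Over smaller fields the bounds grow by a factor $O(\log^2(d+1))$. In particular, over every field, polynomial-degree roots of nonzero $\VPnc$ families lie in $\VPnc$.
\end{theorem}

The third theorem treats sums of multiples of $g$ itself. Call $g$ \emph{ordered multilinear} of degree $d\ge1$ if there are disjoint sets $X_1,\ldots,X_d\subseteq X$ such that every word of $g$ lies in $X_1X_2\cdots X_d$. The determinant and permanent, with each monomial written in row order, are examples.

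\begin{theorem}[Circuits for ideal generators]\label{thm:ideal}
Let $g$ be ordered multilinear of degree $d$, with absolutely irreducible commutative image. If a circuit of size $s$ and cancellation depth $\kappa$ computes $\sum_i a_igb_i\ne0$, then $g$ has a circuit of size $O\bigl(sd(1+s\kappa)^2\bigr)$.
\end{theorem}

With Raz's lower bounds~\cite{Raz26}, these theorems give exponential lower bounds for entire two-sided ideals (Corollary~\ref{cor:lower}). They also have a limit: Proposition~\ref{prop:system} shows that root closure fails for systems in several unknowns.

We do not prove the unrestricted noncommutative conjecture. Theorem~\ref{thm:factor} gives no polynomial bound for a circuit with exponentially deep cancellation. The commutative conjecture reduces to $\kappa=0$ (Remark~\ref{rem:commutative}), but that reduction needs a variable that commutes with the others. All our results assert the existence of circuits; we give no algorithm for finding their constants.

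\subsection{The idea of the proof}

Fix a window of $k$ consecutive positions in the words of a homogeneous polynomial. Keep the variables in the window, and replace those outside it by scalars that may depend on the position. A gate can occur at exponentially many offsets, so doing this directly gives a huge circuit. However, only $O(k)$ occurrences of a gate begin, end, or split inside the window. Every other occurrence is a scalar or an affine combination of these. The result therefore has size $O(sk)$, however long the words are.

For a factor, we place a longest word of $a$ to the left of the window and a longest word of $b$ to its right. This reads only the top $d+1$ homogeneous components of $f$. The result is $g$ plus lower-degree terms that involve just $d$ letters on either side of the window. An automaton with $O(d)$ states removes those terms.

For a root, write $P$ in the variables $X$ and $z=y-g$. Choose a word with the fewest occurrences of $z$ and, subject to this, the earliest first occurrence. Open a window at that occurrence. The first choice removes the effect of multiplicity. The second removes the copies of $g$ that would enter the window from the left. Copies that begin inside the window involve shorter prefixes of $g$. We obtain a triangular recurrence that recovers $g$ one position at a time.

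\subsection{Relation to earlier work}

In the commutative setting and characteristic zero, the factor conjecture is known up to a polynomial dependence on the multiplicity of $g$~\cite{Kal87}, or on the degree of the squarefree part of $f$~\cite{DSS22}. It is also known for approximative complexity~\cite{Bur04}. Our bounds are for exact computation, and involve neither of these two parameters.

The closest work is~\cite{AJ26}. Its reset automaton, cut down to $d$ letters, is one half of the automaton in Lemma~\ref{lem:erase}. Extracting a homogeneous factor by removing a fixed word goes back to~\cite{AJR18}, and implementing automata by matrix substitution to~\cite{AMS10}. These constructions pay for every letter of the word removed. The additional step here is Lemma~\ref{lem:window}, whose cost depends only on the letters that are kept. It is an algebraic relative of substring extraction from straight-line programs~\cite{Loh12}. There a single parse tree is cut, whereas a circuit sums over many trees with different offsets.

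The root recurrence plays the role that Newton iteration has in~\cite{Kal87,Bur04}. It uses triangular matrices to detect a power of an ideal, as in Lewin's representation~\cite{Lew74}. We know of no earlier closure theorem for noncommutative roots. Lower bounds for all members of a commutative ideal are studied in~\cite{FSTW21,AF22}. The proof of Theorem~\ref{thm:ideal} combines Lemma~\ref{lem:window} with a hybrid argument of the kind used in~\cite{KI04}.

\section{Polynomials, circuits, and fields}\label{sec:prelim}

We write $[w]p$ for the coefficient of the word $w$ in $p$, and $p^{(n)}$ for the homogeneous component of degree $n$. We put $\deg0=-\infty$. In a product of nonzero polynomials, both the largest and the smallest word lengths add. Consequently, factors of a nonzero homogeneous polynomial are homogeneous.

For $\xi_1,\ldots,\xi_\ell\in\F^X$ and a word $t=t_1\cdots t_\ell$, put
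\[
 t(\xi_1,\ldots,\xi_\ell)=\prod_{i=1}^\ell\xi_i(t_i).
\]
Extend this linearly to homogeneous polynomials of degree $\ell$. A nonzero polynomial becomes a nonzero multilinear form with the same coefficients.

\paragraph{Circuit conventions.}
Inputs are variables or constants. The other gates are binary additions and ordered binary products. Each variable has a positive integer weight, equal to $1$ unless stated otherwise. A circuit is \emph{homogeneous} if each gate $U$ has a weight $\wt U$ satisfying the following rules. Constants have weight $0$ and variables have their given weights. An addition has the same weight as both children. The weight of a product is the sum of its children's weights. We allow several outputs.

The usual homogenization computes all components of degree at most $D$ of a size-$s$ circuit by a homogeneous circuit of size $O(sD^2)$, for $D\ge1$~\cite[Lemma~3.1]{Raz26}.

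\begin{lemma}[Small fields]\label{lem:field}
Let $\mathbb K$ be an extension of degree $r$ of a finite field $\F$. If $g\in\FX$ has a circuit of size $s$ over $\mathbb K$, then it has one of size $O(sr^2)$ over $\F$.
\end{lemma}
\begin{proof}
Write $\mathbb K=\F(\theta)$ and represent each gate by its $r$ coefficients in the basis $1,\theta,\ldots,\theta^{r-1}$. For a product, multiply the two polynomials in $\theta$, keeping the order of their coefficients, and reduce modulo the minimal polynomial of $\theta$. This takes $O(r^2)$ gates. Output the coefficient of $1$.
\end{proof}

\begin{remark}[The commutative case]\label{rem:commutative}
Take a commutative circuit of size $s$ and a new variable $t$. At each addition, multiply the child of smaller syntactic degree by the missing power of $t$. Repeated squaring gives a homogeneous circuit of size $O(s^2)$. It computes a power of $t$ times the homogenization of $f$, and the homogenization of each factor of $f$ divides this output. Setting $t=1$ recovers the factor. Thus a commutative version of Theorem~\ref{thm:factor}(i), with any polynomial bound, would prove the factor conjecture.
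\end{remark}

\section{Evaluating a circuit on a window}\label{sec:window}

\subsection{The top components}

\begin{lemma}\label{lem:top}
Let a circuit of size $s$ and cancellation depth $\kappa$ compute $f\ne0$. For $r\ge0$, the nonzero components $f^{(n)}$ with $n\ge\deg f-r$ are computed by a homogeneous circuit of size $O\bigl(s(r+s\kappa+1)^2\bigr)$.
\end{lemma}
\begin{proof}
Let $p_1,\ldots,p_s$ be the gate polynomials in topological order, and put $r_i=r+(s-i)\kappa$. If $p_i\ne0$, retain its nonzero components of degree at least $\deg p_i-r_i$. If $p_i=0$, retain nothing. We compute each retained component from components retained earlier.

Suppose $p_i\ne0$ is a sum with a nonzero child $p_j$. Since $r_j\ge r_i+\kappa$, a retained degree $n$ satisfies
\[
 n\ge\deg p_i-r_i\ge\deg p_j-\kappa-r_i\ge\deg p_j-r_j.
\]
Thus $p_j^{(n)}$ is retained or is zero.

Suppose $p_i=p_jp_l\ne0$. Then $\deg p_i=\deg p_j+\deg p_l$. In a nonzero term $p_j^{(n_1)}p_l^{(n_2)}$ of a retained component, we have $n_1\ge\deg p_j-r_i$ and $n_2\ge\deg p_l-r_i$. Both factors are retained, and there are at most $r_i+1$ such terms. Gate $i$ therefore costs $O((r_i+1)^2)$ new gates.
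\end{proof}

\subsection{The window lemma}

Consider a homogeneous circuit with output $F$ of weight $N$. A \emph{placement} of a gate $U$ is an interval $[i,i+\wt U]\subseteq[0,N]$ with integer endpoints. Suppose that a value $x[i]\in\FX$ is given for each variable $x$ and each of its placements. Constants keep their values. Define the other values by
\begin{equation}\label{eq:placement}
 (V+W)[i]=V[i]+W[i],\qquad (VW)[i]=V[i]\,W[i+\wt V].
\end{equation}
Then $F[0]$ is obtained from $F$ by replacing, in every word, a letter $x$ that starts at position $i$ by $x[i]$.

Fix a window $[a,a+k]\subseteq[0,N]$ with integer endpoints. A placement is \emph{near} if at least one of its endpoints lies in the window.

\begin{lemma}[Window lemma]\label{lem:window}
Let the homogeneous circuit have size $s$. Suppose that $x[i]$ is a scalar whenever the placement of the variable $x$ at $i$ is not near. Then $F[0]$ is computed from the near values $x[i]$ by $O(s(k+1))$ gates.
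\end{lemma}
\begin{proof}
A placement that is not near is of one of two kinds. It is \emph{outside} if both endpoints are less than $a$, or both exceed $a+k$. It is \emph{surrounding} if it starts before $a$ and ends after $a+k$.

All subintervals of an outside placement are outside. By induction using~\eqref{eq:placement}, its value is a scalar. We supply that scalar as a constant when it is needed.

Each gate has at most $2(k+1)$ near placements. A subinterval of a near placement cannot be surrounding, so the children of a near placement are near or outside. Hence~\eqref{eq:placement} computes all near values with $O(s(k+1))$ gates.

Call a placement of a product $VW$ \emph{split} if the meeting point $i+\wt V$ lies in the window. Each product gate has at most $k+1$ split placements, and their children are near. We compute all split values with $O(s(k+1))$ more gates.

We claim that every surrounding value is an affine combination, over $\F$, of the split values. For an input gate, the value is a scalar. At an addition, both children are surrounding. A product is either split, or has one outside child and one surrounding child. In the latter case its value is a scalar times the value of the surrounding child. The claim follows by induction.

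The output placement $[0,N]$ is near or surrounding. In the first case we have already computed $F[0]$. In the second, one affine combination of the split values computes it.
\end{proof}

The coefficients of the last combination may be sums of exponentially many terms. Each is a single field element, and so costs one gate.

\section{Circuits for factors}\label{sec:factor}

For power series $A,B$ and a polynomial $h$, define
\[
 A\circ h\circ B=\sum_{p,w,q\in X^*}[p]A\;[pwq]h\;[q]B\;w.
\]
The sum is finite. This operation erases a prefix with weight given by $A$ and a suffix with weight given by $B$. Comparing coefficients gives
\begin{equation}\label{eq:compose}
 A'\circ(A\circ h\circ B)\circ B'=(AA')\circ h\circ(B'B).
\end{equation}

\subsection{The window of a product}

Let $f=agb\ne0$ and $d=\deg g\ge1$. Choose words $u$ and $v$ of maximum length in $a$ and $b$, respectively. Either may be empty. Let $u_i$ be the suffix of $u$ of length $i$, and $v_j$ the prefix of $v$ of length $j$. Write $u=\bar u_iu_i$ and $v=v_j\bar v_j$, and put
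\[
 \alpha_i=[\bar u_i]a,\quad \beta_j=[\bar v_j]b,\qquad
 A=\sum_{i=0}^{\min\{d,|u|\}}\alpha_iu_i,\quad
 B=\sum_{j=0}^{\min\{d,|v|\}}\beta_jv_j.
\]
The constant terms $\alpha_0$ and $\beta_0$ are nonzero, so $A$ and $B$ are invertible as power series. Finally, let
\[
 W=\sum_{|w|\le d}[uwv]f\;w.
\]

\begin{lemma}\label{lem:identity}
We have $W=A\circ g\circ B$. Consequently, $g=A^{-1}\circ W\circ B^{-1}$.
\end{lemma}
\begin{proof}
A contribution to $[uwv](agb)$ takes at most $|u|$ letters from $a$ and at most $|v|$ letters from $b$. Its word from $a$ is therefore some $\bar u_i$, and its word from $b$ is some $\bar v_j$. Hence
\[
 [uwv]f=\sum_{i,j}\alpha_i\,[u_iwv_j]g\;\beta_j.
\]
Terms with $i+|w|+j>d$ vanish. This proves the first identity, and~\eqref{eq:compose} gives the second.
\end{proof}

\subsection{Removing the boundary terms}

\begin{lemma}\label{lem:erase}
If $h$ has a circuit of size $s'$, then $A^{-1}\circ h\circ B^{-1}$ has one of size $O(s'd^3)$.
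\end{lemma}
\begin{proof}
We first give a weighted automaton for $\alpha_0A^{-1}$. Its states are $0,\ldots,\min\{d,|u|\}$. For each state $i\ge1$, add two transitions reading the first letter of $u_i$: one from $i$ to $i-1$ with weight $1$, and one from $0$ to $i-1$ with weight $-\alpha_i/\alpha_0$. A walk from $0$ until its first return spells some $u_i$ and has weight $-\alpha_i/\alpha_0$. The closed walks at $0$ therefore generate
\[
 \sum_{n\ge0}\Bigl(-\sum_{i\ge1}\frac{\alpha_i}{\alpha_0}u_i\Bigr)^n=\alpha_0A^{-1}.
\]
The mirror-image construction generates $\beta_0B^{-1}$. Let $A_x$ and $B_x$ be the two families of transition matrices, and call their base states $0_L$ and $0_R$.

Place a copying state $*$ between the two automata. Let $J$ have entry $1$ at $(0_L,*)$ and $(*,0_R)$, and zeros elsewhere. Put
\[
 K=I+J+J^2,\qquad M_x=\operatorname{diag}(A_x,x,B_x)\,K.
\]
For a word $x_1\cdots x_n$, consider the $(0_L,0_R)$ entry of $KM_{x_1}\cdots M_{x_n}$. A contributing path chooses a decomposition $pwq$ of the word, with possibly empty parts. It follows a closed walk at $0_L$ on $p$, copies $w$, and follows a closed walk at $0_R$ on $q$. Each such choice occurs once. By linearity,
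\[
 [K\,h(M)]_{0_L,0_R}=\alpha_0\beta_0\,(A^{-1}\circ h\circ B^{-1}).
\]
The matrices have dimension at most $2d+3$. Evaluating the circuit for $h$ on them takes $O(s'd^3)$ gates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Since $\deg f=|u|+d+|v|$, the component $W^{(k)}$ depends only on $f^{(|u|+k+|v|)}$. This is one of the top $d+1$ components of $f$. Suppose that these components have a homogeneous circuit of size $S$.

Apply Lemma~\ref{lem:window} to $f^{(|u|+k+|v|)}$ with window $[|u|,|u|+k]$. On the $k$ steps of the window put $x[i]=x$. On every other step put $x[i]=1$ if $x$ is the corresponding letter of $u$ or $v$, and $x[i]=0$ otherwise. The resulting value is $W^{(k)}$, and its circuit has size $O(S(k+1))$.

For (i), the polynomials $a,g,b$ are homogeneous. Thus $A=\alpha_0$, $B=\beta_0$, and $W=W^{(d)}=\alpha_0\beta_0g$. Only $f$ itself is needed, so $S=s$ gives size $O(sd)$.

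For (ii), Lemma~\ref{lem:top} gives $S=O(s(d+s\kappa)^2)$. Summing over $k$ gives a circuit of size $O(Sd^2)$ for $W$. Lemmas~\ref{lem:identity} and~\ref{lem:erase} then give a circuit of size $O(Sd^5)$ for $g$.
\end{proof}

\begin{remark}[Polynomial degree]
If $\deg f\le D$, ordinary homogenization gives $S=O(sD^2)$, whatever the value of $\kappa$. The proof then gives size $O(sD^2d^5)$ for every factor. In particular, it recovers the $\VPnc$ closure theorem of~\cite{AJ26}.
\end{remark}

\section{Circuits for roots}\label{sec:root}

Let $P$, $g$, and $d$ be as in Theorem~\ref{thm:root}, with $|\F|>d$. Introduce a variable $z$, give both $y$ and $z$ weight $d$, and put
\[
 Q(X,z)=P(X,z+g).
\]
The substitution is invertible, so $Q\ne0$. Since $Q(X,0)=0$, every word of $Q$ contains $z$. We use $Q$ only in the analysis and to choose constants.

\subsection{The extremal word}

Let $e\ge1$ be the least number of occurrences of $z$ in a word of $Q$. Among the words of $Q$ with exactly $e$ occurrences, choose one whose first $z$ is earliest. Write it as $uztv$, where $u,t\in X^*$, and $v$ is empty or begins with $z$. Fix $u$ and $v$, and put $a=|u|$. The word $v$ contains $e-1$ copies of $z$. For $\ell\ge0$, define
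\[
 b_\ell=\sum_{t\in X^\ell}[uztv]Q\;t.
\]
Let $L$ be the largest index with $b_L\ne0$.

Choose $\xi_1,\ldots,\xi_{d+L}\in\F^X$ such that
\begin{equation}\label{eq:generic}
 \gamma_j:=b_L(\xi_{j+1},\ldots,\xi_{j+L})\ne0\qquad(0\le j<d).
\end{equation}
The product of these $d$ multilinear forms is nonzero and has degree at most $d$ in each coordinate. The choice is therefore possible, even if $L$ is exponentially large.

For $k\ge1$ and $0\le j\le d+L$, put
\[
 G_{k,j}=\sum_{p\in X^k}\ \sum_{q\in X^j}[pq]g\;q(\xi_1,\ldots,\xi_j)\;p.
\]
Thus $G_{k,j}$ keeps the first $k$ letters of $g^{(k+j)}$ and evaluates the rest. It is zero when $k+j>d$, and
\begin{equation}\label{eq:recover}
 g=g^{(0)}+\sum_{k=1}^dG_{k,0}.
\end{equation}

\subsection{A triangular recurrence}

Fix $k\ge1$ and $j\ge0$ with $k+j\le d$. Put $c=a+k+j+L$ and $N=c+\wt v$. We define matrices $M_x$, for $x\in X$, and $M_z$, indexed by $0,\ldots,N$. The only entries of $M_x$ that can be nonzero are the steps $(i,i+1)$. They are given by four consecutive segments.
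\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l}
States & Entry of $M_x$ on a step\\ \hline
$0$ to $a$ & $1$ if $x$ is the corresponding letter of $u$, otherwise $0$\\
$a$ to $a+k$ & the variable $x$\\
$a+k$ to $c$ & $\xi_1(x),\ldots,\xi_{j+L}(x)$, in this order\\
$c$ to $N$ & $1$ if $x$ is the corresponding letter of $v$, otherwise $0$
\end{tabular}
\end{center}
In the last segment, each $z$ of $v$ occupies a block of $d$ steps on which every $M_x$ vanishes. The matrix $M_z$ has entry $1$ from the first state to the last state of each such block, and is zero elsewhere.

Let $\Gamma$ consist of the entries $(i,i')$ of $g(M)$ with $i\le a<i'$, and zeros elsewhere. These are the entries that cross the first variable step. Define
\[
 Y=g(M)-\Gamma+M_z,\qquad E_{k,j}=[P(M,Y)]_{0,N}.
\]

\begin{lemma}\label{lem:known}
Every entry of $Y$ is a scalar or one of the polynomials $G_{k',j'}$ with $k'<k$. All entries in rows $i\le a$ and rows $i\ge a+k$ are scalars.
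\end{lemma}
\begin{proof}
In a row $i\le a$, the removal of $\Gamma$ leaves only entries in columns at most $a$. These involve only scalar steps. The same is true of all entries in a row $i\ge a+k$.

Consider row $a+q$, where $1\le q<k$. Its diagonal entry is $g^{(0)}$. Its entry in column $a+q+k'$ is $G_{k',0}$ for $1\le k'\le k-q$. Its entry in column $a+k+j'\le c$ is $G_{k-q,j'}$. Later entries vanish, because $v$ is empty or begins with a $z$-block.
\end{proof}

\begin{lemma}[The recurrence]\label{lem:recurrence}
We have
\begin{equation}\label{eq:recurrence}
 -E_{k,j}=\gamma_jG_{k,j}
 +\sum_{j'=j+1}^{j+L}b_{j+L-j'}(\xi_{j'+1},\ldots,\xi_{j+L})\,G_{k,j'}.
\end{equation}
\end{lemma}
\begin{proof}
Since $P(X,y)=Q(X,y-g)$, we have $P(M,Y)=Q(M,M_z-\Gamma)$. Expand its $(0,N)$ entry as a sum over the words of $Q$ and the paths from $0$ to $N$. Every edge increases the state.

No edge of $M_x$ or $\Gamma$ enters or crosses a $z$-block. A path must therefore use all $e-1$ edges of $M_z$, and it spells $v$ between $c$ and $N$. It uses at most one edge of $\Gamma$, since each such edge goes from a state at most $a$ to a state greater than $a$.

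A path with no edge of $\Gamma$ spells a word with $e-1$ copies of $z$. That word has coefficient zero in $Q$.

Suppose a path uses the edge $(i,i')$ of $\Gamma$, so that $i\le a<i'\le c$. It spells $u'ztv$, where $u'$ is the prefix of $u$ of length $i$ and $t\in X^{c-i'}$. This word has exactly $e$ copies of $z$. If $i<a$, its first $z$ is earlier than that of the chosen word, so its coefficient is zero. If $i=a$, its coefficient is zero unless $c-i'\le L$.

The remaining paths have $i=a$ and $i'=a+k+j'$ with $j\le j'\le j+L$. For these, $\Gamma_{a,i'}=G_{k,j'}$, and the steps spelling $t$ have weight $t(\xi_{j'+1},\ldots,\xi_{j+L})$. Summing over $t$ and $j'$, with the minus sign on $\Gamma$, gives~\eqref{eq:recurrence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Compute the $G_{k,j}$ with $k+j\le d$ in increasing order of $k$ and, for each $k$, in decreasing order of $j$. By Lemma~\ref{lem:known}, the entries of $Y$ are already available. Evaluate $E_{k,j}$ and solve~\eqref{eq:recurrence} for $G_{k,j}$. This is possible by~\eqref{eq:generic}, and at most $d$ of the other terms are nonzero. Earlier results are shared, so the costs of these stages add. Finally use~\eqref{eq:recover}.

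For (i), every word of $Q$ has weight at most $Dd$. Hence
\[
 N\le a+d+L+\wt v\le Dd.
\]
Evaluating the circuit for $P$ on the matrices costs $O(sD^3d^3)$ gates. There are $O(d^2)$ stages, giving the stated bound.

For (ii), $G_{k,j}=0$ unless $k+j=d$, so there are $d$ stages. The polynomial $Q$ is homogeneous, and $N$ is the weight of $P$. The matrix $Y$ is supported on the entries $(i,i+d)$. Therefore $E_{k,j}=P[0]$ in the notation of Section~\ref{sec:window}, with
\[
 x[i]=(M_x)_{i,i+1},\qquad y[i]=Y_{i,i+d}.
\]
Take the window $[a,a+k]$. By Lemma~\ref{lem:known} and the definition of $M_x$, a nonscalar value starts inside the window, so its placement is near. Lemma~\ref{lem:window} computes $E_{k,j}$ with $O(sd)$ gates. The total is $O(sd^2)$.

If $|\F|\le d$, work in an extension of degree $O(\log(d+1))$ and apply Lemma~\ref{lem:field}.
\end{proof}

The multiplicity $e$ enters only through the scalar entries of $M_z$. We never differentiate or divide by an integer, which is why the characteristic plays no role.

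\section{Two-sided ideals and lower bounds}\label{sec:ideal}

\subsection{Ordered multilinear generators}

Let $g$ satisfy the hypotheses of Theorem~\ref{thm:ideal}. We identify a polynomial supported on $X_1\cdots X_d$ with its commutative image, a multilinear form in $d$ groups of variables.

\begin{lemma}\label{lem:zeros}
Suppose $|\F|\ge4$. If $q$ is supported on $X_1\cdots X_d$ and vanishes at every $\F$-rational zero of $g$, then $q$ is a scalar multiple of $g$.
\end{lemma}
\begin{proof}
Work with commuting variables. Choose a variable $x$ occurring in $g$, and let $g_x,q_x$ be its coefficients in $g,q$. The polynomial $\rho=qg_x-q_xg$ does not involve $x$. Whenever $g_x\ne0$, we can choose $x$ so that $g=0$. Then $q=0$, and hence $\rho=0$.

Thus $g_x\rho$ vanishes at every point. It has degree at most three in each variable, so it is the zero polynomial. It follows that $g$ divides $qg_x$. Since $g$ is irreducible and $\deg g_x<d$, it divides $q$. Comparing degrees finishes the proof.
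\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
By Lemma~\ref{lem:field}, we may assume $|\F|\ge4$. Let $F$ be the top homogeneous component of the given polynomial, and let $N$ be its degree. It lies in the ideal generated by $g$, because $g$ is homogeneous. Lemma~\ref{lem:top} gives it a homogeneous circuit of size $O(s(1+s\kappa)^2)$.

Let $X_0$ contain the variables outside $X_1,\ldots,X_d$. The \emph{pattern} of a word lists the indices of the sets containing its letters. Choose a pattern $\pi$ of length $N$ for which the corresponding part $F_\pi$ of $F$ is nonzero. The occurrences of $1,2,\ldots,d$ as a consecutive block of $\pi$ are pairwise disjoint. Call these blocks $I_1,\ldots,I_r$.

All words of $g$ have the same pattern. Hence $F_\pi$ is a sum of terms $pgq$ in which $g$ occupies one of the blocks. Regard $F_\pi$ as a multilinear form, with one vector of values for each position. It vanishes whenever the values on every block form a zero of $g$.

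Let $h$ be least such that $F_\pi$ vanishes whenever the values on $I_1,\ldots,I_h$ are zeros of $g$. A nonzero multilinear form is a nonzero function, so $h\ge1$. There is an assignment with zeros of $g$ on $I_1,\ldots,I_{h-1}$ at which $F_\pi\ne0$. Keep this assignment outside $I_h$, and restore the variables on $I_h$. The result is nonzero and vanishes at every zero of $g$. By Lemma~\ref{lem:zeros}, it is a nonzero scalar multiple of $g$.

Apply Lemma~\ref{lem:window} to $F$, with these values and with window $I_h$. At each position, set to zero the variables that do not match $\pi$. This gives the required circuit.
\end{proof}

\subsection{Lower bounds}

We use two results of Raz~\cite{Raz26}, valid over every field. Noncommutative circuits for the $n\times n$ determinant and permanent have size $2^{\Omega(n)}$. The same bound holds for
\[
 \mathrm{ID}_n=\sum_{w\in\{x_0,x_1\}^n}ww.
\]
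That paper credits Liu and Sra with independent exponential lower bounds for noncommutative circuits.

\begin{corollary}\label{cor:lower}
Let $g_n$ be the $n\times n$ determinant or permanent, written in row order. Let a circuit of size $s$ and cancellation depth $\kappa$ compute a nonzero polynomial $f$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $f$ lies in the two-sided ideal generated by $g_n$, then $s+\min\{\kappa,\deg f\}\ge2^{\Omega(n)}$.
\item If $f$ lies in the two-sided ideal generated by $y-g_n$, then $s+\deg f\ge2^{\Omega(n)}$. If the circuit is homogeneous when $y$ has weight $n$, then $s\ge2^{\Omega(n)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The commutative determinant and permanent are irreducible over every field. For (i), apply Theorem~\ref{thm:ideal} to the given circuit. For the bound in terms of $\deg f$, apply it to a homogeneous circuit of size $O(s(\deg f)^2)$ for the top component of $f$. For (ii), $g_n$ is a root of $f$, so Theorem~\ref{thm:root} applies.
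\end{proof}

Theorem~\ref{thm:root} concerns one unknown. It does not extend to systems, even linear systems with a unique solution.

\begin{proposition}[Systems with hard solutions]\label{prop:system}
There is a system of $O(n^2)$ equations in $O(n^2)$ unknowns, each linear in the unknowns and computed by a circuit of size $O(n)$, with the following property. It has exactly one solution over $\F\langle x_0,x_1\rangle$. All components of this solution have degree at most $2n$, and one requires circuits of size $2^{\Omega(n)}$.
\end{proposition}
\begin{proof}
Start with the equation $y_0=(x_0x_0+x_1x_1)^n$. Given $y_i$, add the equation $y_i=\sum_{p,q\in\{0,1\}}x_px_q\,y_{i,p,q}$ and one of
\[
 y_{i+1}=\sum_{p,q}x_qx_p\,y_{i,p,q},\qquad
 y_{i+1}=\sum_{p,q}x_q\,y_{i,p,q}\,x_p.
\]
If $y_i$ is homogeneous of degree $2n$, these equations determine the new unknowns uniquely. The first choice swaps the first two letters of every word. The second moves the first letter to the end.

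A sequence of $2n$ rotations, with optional swaps between them, performs one pass of bubble sort on the positions. Thus $O(n^2)$ steps realize any permutation of the $2n$ positions. Moving the odd positions, in order, in front of the even positions turns $y_0$ into $\mathrm{ID}_n$.
\end{proof}

\paragraph{Closing remark.}
The window lemma needs the weight of a gate to determine where it ends. A nonhomogeneous gate can have exponentially many components, and the cancellation depth limits how many of them affect the top of $f$. Removing this parameter from Theorem~\ref{thm:factor} would settle the noncommutative factor conjecture in full. A second question is whether Theorem~\ref{thm:ideal} holds for every homogeneous generator. There the copies of $g$ can overlap, so they cannot be set to zero independently.

\end{document}
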